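\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\q}{\quad}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\bsn}{\par\bigskip\noindent}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dd}{\partial}
\newcommand{\ddd}{{\rm d}}
\newcommand{\df}{{\rm d}f}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\aaa}{{\mathfrak a}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}

\begin{document}
\title[Torsion forms and pole order spectral sequences]
{Torsion forms and pole order spectral sequences\\ of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short algebraic proof of M.~Saito's theorem that the pole order spectral sequence of an essential reduced plane arrangement in $\PP^3$ degenerates almost at $E_2$ and completely at $E_3$. The proof works in any dimension and improves one of his three bounds by one. We realize the $E_1$-term as a direct summand of a twisted complex of torsion differential forms, and contract the local cohomology of this complex by Euler vector fields.
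\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bsn
Let $f=\ell_1\cdots\ell_d\in R:=\C[x_1,\dots,x_n]$ be a product of pairwise non-proportional linear forms, defining a reduced hyperplane arrangement in $\PP^{n-1}$. We call $f$ {\it essential} if the $\ell_i$ span $R_1$; in that case $d\ges n$. Let $\Om=\bigoplus_p\Om^p$ be the algebra of polynomial differential forms on $\C^n$. It is graded by $\deg x_i=\deg\ddd x_i=1$, and this degree is written as a subscript. Put
$$A:={\rm Ker}(\df\wedge:\Om\to\Om),\q B:=\df\wedge\Om,\q K:=A/B.$$
For $k\in\Z$, the spaces $\Om^{p+q}_{qd+k}$ form a double complex under $\ddd$ and $\df\wedge$. Its filtration by $p$ gives the {\it pole order spectral sequence} (see \cite[1.1]{Sa1}), with
$$E_1^{p,q}=K^{p+q}_{qd+k},\q E_2^{p,q}=H^{p+q}(K_{qd+k},\ddd).$$
Following \cite{Sa1}, the dimensions of $H^n(K_k,\ddd)$, $H^{n-1}(K_{k-d},\ddd)$, $H^{n-2}(K_{k-2d},\ddd)$ are denoted by $\mu^{(2)}_k$, $\nu^{(2)}_k$, $\rho^{(2)}_k$ respectively. Our aim is a direct proof of the following.
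\msn
{\bf Theorem~1.} {\it For any reduced hyperplane arrangement of degree $d$ in $\PP^{n-1}$, the complex $(K_k,\ddd)$ is acyclic for $k>2d-2$. In particular,
$$\mu_k^{(2)}=0\,\,\,(k>2d{-}2),\q\nu_k^{(2)}=0\,\,\,(k>3d{-}2),\q\rho_k^{(2)}=0\,\,\,(k>4d{-}2),
\leqno(1)$$
and the pole order spectral sequence degenerates at $E_3$.}
\ms
For essential arrangements with $n=4$, and with $k>3d-1$ in the middle assertion of (1), this is Saito's theorem \cite[Theorem~1]{Sa2}, where these vanishings are the meaning of degeneration ``almost at $E_2$''. His proof starts from the Castelnuovo-Mumford regularity of logarithmic vector fields. It then uses the structure theorem and self-duality for $K$ from \cite{Sa1}, an Euler characteristic computation relying on \cite{WiYu}, and a bound for the roots of the Bernstein-Sato polynomial.
\sk
The closest later work is the twisted logarithmic comparison theorem of Bath \cite{Ba}, which was given a shorter proof by Bath and Saito \cite{BaSa} (see \cite{Do} for multiarrangements). Both proofs combine a regularity bound with the cohomology of analytic sheaves. One can deduce Theorem~1 from that theorem through the relation with Brieskorn modules in \cite[1.4]{BaSa}, so the statement for general $n$ should be regarded as implicit in those papers.
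\sk
The proof below uses no comparison theorem, duality, sheaf theory or topology. It works with a single graded module, the cohomology $T_f$ of $\df\wedge$ on $\Om/f\Om$. Unlike $K$, this module is unchanged when $f$ is multiplied by a unit, so inverting some of the $\ell_i$ amounts to deleting the corresponding hyperplanes. This lets us cut $T_f$ into finitely many pieces, each of which is acyclic by one application of Cartan's formula. The only results quoted are the general facts in (1.1).
\sk
Several ingredients are borrowed, and are reproved here. Lemma~(1.2) and its proof are due to Derksen and Sidman \cite{DeSi}. Proposition~(1.3) is a form of Bath's regularity bound for logarithmic forms \cite{Ba}, and its proof follows the deletion argument of \cite{DeSi}, \cite{Sa2}. Applying an Euler homotopy to local cohomology is an idea of \cite{CNM} and \cite{Ba}. The projector in (2.3) is the one behind \cite[Lemma~1.4]{BaSa}.
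\sk
In Section~1 we bound the degrees in the local cohomology of $T_f$. In Section~2 we show that a twisted differential on $T_f$ is acyclic, and obtain Theorem~1 from this.
\bs\bs
\vbox{
\centerline{\bf 1. Local cohomology of torsion forms}
\bsn
In this section we introduce $T_f$, and show for essential $f$ that its local cohomology vanishes in degrees above $2d-2$.}
\msn
{\bf 1.1.~Regularity.} Let $M$ be a finitely generated graded $R$-module, and $\mm:=(x_1,\dots,x_n)$. The local cohomology $H^q_{\mm}M$ is computed by the \v Cech complex on any finite set of linear forms spanning $R_1$. We have $\reg\,M\les c$ if and only if
$$(H^q_{\mm}M)_j=0\q\hbox{whenever}\q j+q>c.
\leqno(1.1.1)$$
Equivalently, the $i$-th term of the minimal free resolution of $M$ is generated in degrees $\les c+i$ for all $i$, see \cite[Chapter~4]{Ei}. By the first description, the regularity of an extension is at most the maximum of those of its two ends, and a module killed by a linear form $x$ has the same regularity over $R$ and over $R/(x)$. By the second, adjoining a variable to $R$ and $M$ does not change the regularity.
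\sk
If $n>0$, a general linear form $x$ is a nonzerodivisor on $M/H^0_{\mm}M$, and for such an $x$ we have (see \cite[Proposition~1.2]{CoHe})
$$\reg\,M=\max\bigl(\reg\,H^0_{\mm}M,\,\reg\,M/xM\bigr).
\leqno(1.1.2)$$
\msn
{\bf 1.2.~Approximation.} The next lemma is \cite[Corollary~3.6]{DeSi}.
\msn
{\bf Lemma~1.2.} {\it Assume $M$ is generated in degrees $\les c$. Let $M\to M_i$ be finitely many graded surjections with $\reg\,M_i\les c-1$. Assume the $i$-th kernel is killed by a linear form $y_i$, and the $y_i$ span $R_1$. Then $\reg\,M\les c$.}
\msn
{\it Proof.} We use induction on $n$, the case $n=0$ being clear. Let $x$ be a general linear form. By (1.1.2), the surjections $M/xM\to M_i/xM_i$ satisfy the hypotheses over $R/(x)$. Hence $\reg\,M/xM\les c$, and it remains to show that any $v\in(H^0_{\mm}M)_j$ with $j>c$ is zero.
\sk
The image of $v$ in $M/xM$ vanishes by (1.1.1). So $v=xw$, where $w\in(H^0_{\mm}M)_{j-1}$ by the choice of $x$. As $j-1>c-1$, the image of $w$ in each $M_i$ vanishes as well. Thus $y_iw=0$ for all $i$, and $v=xw=0$. This proves Lemma~(1.2).
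\msn
{\bf 1.3.~Forms on an arrangement.} Define graded ideals $J_f\subset I_f$ of $\Om$ and graded $R$-modules $W_f$, $T_f$ by
$$\aligned I_f&:=\{\om\in\Om\mid\df\wedge\om\in f\Om\},&\q J_f&:=f\Om+\df\wedge\Om,\\ W_f&:=\Om/I_f,&\q T_f&:=I_f/J_f.\endaligned$$
Modulo $\ell_i$ we have $\df\equiv(f/\ell_i)\,\ddd\ell_i$, and $f/\ell_i$ is a nonzerodivisor on $\Om/\ell_i\Om$. Therefore
$$I_f=\textstyle\bigcap_i I_{\ell_i},\q\hbox{where}\q I_{\ell_i}=J_{\ell_i}=(\ell_i,\ddd\ell_i).
\leqno(1.3.1)$$
(For the last equalities, take $\ell_i$ as a coordinate.) In particular $T_f=0$ if $d\les1$, where $f=1$ for $d=0$. In more familiar terms, $f^{-1}I_f$ is the module of logarithmic forms, and $T_f$ is the torsion of the module $\Om/J_f$ of K\"ahler forms on $f^{-1}(0)$.
\msn
{\bf Proposition~1.3.} {\it If $f$ is essential, then $\reg\,W_f\les d-1$.}
\msn
{\it Proof.} We use induction on $d$. For $d=0$ we have $W_f=0$.
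\sk
Suppose first that every $f/\ell_i$ is essential. Then $W_f$ is generated in degrees $\les n\les d-1$. By (1.3.1), the kernel of $W_f\to W_{f/\ell_i}$ is killed by $\ell_i$. So Lemma~(1.2) applies with $c=d-1$.
\sk
Otherwise $f=x_ng$ in suitable coordinates, with $g$ essential in $x_1,\dots,x_{n-1}$. We mark by a prime the objects formed in these $n-1$ variables. By (1.3.1) we have $I_f=I'_g\otimes_{\C}\aaa$, where $\aaa$ is the free $\C[x_n]$-module on the two elements $x_n,\ddd x_n$ of degree 1. This gives the exact sequence
$$0\to W'_g\otimes_{\C}\aaa\to W_f\to\Om'\to0.$$
The first term has regularity at most $(d-2)+1$ by induction, and the last has regularity $n-1\les d-1$. This proves Proposition~(1.3).
\msn
{\bf Corollary~1.3.} {\it If $f$ is essential, then $(H^q_{\mm}T_f)_j=0$ for all $q\ges0$ and $j>2d-2$.}
\msn
{\it Proof.} We may assume $d\ges2$, so that $j>d$. The definitions give two exact sequences
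$$\aligned&0\to W_f(-d)\buildrel{\df\wedge}\over\longrightarrow\Om/f\Om\to\Om/J_f\to0,\\ &0\to T_f\to\Om/J_f\to W_f\to0.\endaligned
\leqno(1.3.2)$$
As $\Om$ is free with generators of degrees $\les n$, its local cohomology lies in degrees $\les0$. Hence that of $\Om/f\Om$ lies in degrees $\les d$. Moreover $(H^{q+1}_{\mm}W_f)_{j-d}=0$ by Proposition~(1.3), since $(j-d)+(q+1)\ges d$. So the first sequence gives $(H^q_{\mm}(\Om/J_f))_j=0$. The same proposition gives $(H^{q-1}_{\mm}W_f)_j=0$, and the second sequence proves Corollary~(1.3).
\bs\bs
\vbox{
\centerline{\bf 2. Acyclicity and proof of the main theorem}
\bsn
In this section we make $T_f$ into an acyclic complex by twisting the exterior derivative, and find $(K_k,\ddd)$ among its direct summands.}
\msn
{\bf 2.1.~Twisted \v Cech complexes.} Fix a real number $\beta$, and consider the degree-preserving operators on $\Om[1/f]$
$$e:=\tfrac{\df}{f}\wedge,\q\nabla:=\ddd-\beta e.$$
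We have $\nabla^2=0$. The ideals $I_f$ and $J_f$ are stable under $\ddd$, see (1.3.1). They are also stable under $e$, since $eI_f\subset A\subset I_f$ and $eJ_f\subset B\subset J_f$. So $(T_f,\nabla)$ is a complex, and by the Leibniz rule so are its localizations.
\sk
For $U\subset\{1,\dots,d\}$ put $f_U:=\prod_{i\in U}\ell_i$. For disjoint subsets $S,U$, take the \v Cech complex of $T_f[1/f_U]$ on the $\ell_i$ with $i\in S$:
$$T_f[1/f_U]\to\textstyle\bigoplus_{i\in S}T_f[1/f_{U\cup\{i\}}]\to\cdots\to T_f[1/f_{U\cup S}].
\leqno(2.1.1)$$
Together with $\nabla$ this is a bounded double complex, whose total complex we denote by $C_{S,U}$. Thus $C_{\emptyset,\emptyset}=(T_f,\nabla)$. For $i\notin S\cup U$, separating the terms in which $\ell_i$ is inverted gives an exact sequence of complexes
$$0\to C_{S,U\cup\{i\}}[-1]\to C_{S\cup\{i\},U}\to C_{S,U}\to0.
\leqno(2.1.2)$$
\msn
{\bf 2.2.~Euler homotopy.} We now apply Corollary~(1.3) to the subarrangements of $f$, each taken in the variables in which it is essential.
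\msn
{\bf Proposition~2.2.} {\it The complex $(T_f,\nabla)$ is acyclic if $\beta>2-\frac2d$.}
\msn
{\it Proof.} We show that every $C_{S,U}$ is acyclic. By (2.1.2) and descending induction on $|S|+|U|$, we may assume $S\cup U=\{1,\dots,d\}$. Write
$$f=gu\q\hbox{with}\q g:=f_S,\q u:=f_U,\q m:=\deg g.$$
Since $\df=u\,\ddd g+g\,\ddd u$, the ideals $I_f,J_f$ agree with $I_g,J_g$ after inverting $u$. Hence
$$T_f[1/u]=T_g[1/u].$$
This vanishes if $m\les1$, so let $m\ges2$.
\sk
Choose linear coordinates in which $g$ is an essential polynomial of $x_1,\dots,x_s$. Mark by a prime the objects formed in these variables, and let $\Om''$ be the algebra of forms in the remaining ones. Then $T_g=T'_g\otimes_{\C}\Om''$. As localization is exact, the $q$-th cohomology of (2.1.1) for the \v Cech differential is
$$G[1/u]\q\hbox{with}\q G:=H^q_{\mm'}(T'_g)\otimes_{\C}\Om''.$$
It is enough to prove that $(G[1/u],\nabla)$ is acyclic for each $q$. Call the degree in the first tensor factor the {\it weight}. By Corollary~(1.3), all weights of $G$ are at most $2m-2$.
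\sk
Let $\theta:=\sum_{i\les s}x_i\,\dd/\dd x_i$. The contraction $\iota_{\theta}$ is $R$-linear, and sends $\ddd g$ to $mg$ and $\ddd\ell_i$ to $\ell_i$ for $i\in S$. So it preserves $I_g$ and $J_g$, and acts on (2.1.1) and on $G[1/u]$. Cartan's formula gives
$$\Delta:=\nabla\iota_{\theta}+\iota_{\theta}\nabla=L_{\theta}-\beta m-\beta\,\theta(u)/u,$$
where the Lie derivative $L_{\theta}$ multiplies a \v Cech cochain of $T_g$ of weight $j$ by $j$. Hence, for $v\in G$ of weight $j$ and $a\ges0$,
$$\Delta\Bigl(\frac{v}{u^a}\Bigr)=(j-\beta m)\,\frac{v}{u^a}-(a+\beta)\,\frac{\theta(u)\,v}{u^{a+1}}.
\leqno(2.2.1)$$
Here $\theta(u)\in(x_1,\dots,x_s)$, so $\theta(u)\,v$ is a sum of terms of weights $>j$.
\sk
Let $F^j\subset G[1/u]$ be the localization of the $R$-submodule of $G$ spanned by the elements of weights $\ges j$. The $F^j$ exhaust $G[1/u]$, and $F^j=0$ for $j>2m-2$. By (2.2.1), $\Delta$ preserves $F^j$ and acts on $F^j/F^{j+1}$ as the scalar $j-\beta m$. For $j\les2m-2$ this scalar is nonzero, because
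$$\beta m>2m-2m/d\ges2m-2.$$
By descending induction on $j$, the map $\Delta$ is bijective on each $F^j$, and hence on $G[1/u]$. A complex with a null-homotopic automorphism is acyclic. This proves Proposition~(2.2).
\msn
{\bf 2.3.~Proof of Theorem~1.} Let $k>2d-2$, and take $\beta:=k/d$. By Proposition~(2.2), the degree $k$ part $((T_f)_k,\nabla)$ is acyclic. Since $\nabla=\ddd$ on $A$, the inclusions $A\subset I_f$ and $B\subset J_f$ induce a morphism of complexes
$$(K_k,\ddd)\to((T_f)_k,\nabla).
\leqno(2.3.1)$$
We construct a left inverse. Let $\iota$ be the contraction with $\frac1d\sum_{i=1}^nx_i\,\dd/\dd x_i$. On $\Om[1/f]_k$ we have
$$e\iota+\iota e=1,\q\nabla e+e\nabla=0,\q\nabla\iota+\iota\nabla=\tfrac kd-\beta=0.$$
So $\pi:=e\iota=1-\iota e$ commutes with $\nabla$ in degree $k$. The second expression for $\pi$ shows that it is the identity on $A$ and maps $I_f$ into $\Om$. The first then shows that $\pi(I_f)\subset A$. It also gives $\pi(f\om)=\df\wedge\iota\om$, whence $\pi(J_f)\subset B$. Thus $\pi$ induces a left inverse of (2.3.1). So $(K_k,\ddd)$ is acyclic, and (1) follows.
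\sk
We have shown that the $E_2$-term is concentrated in degrees $\les2d-2$. The differential $\ddd_r:E_r^{p,q}\to E_r^{p+r,q-r+1}$ lowers the degree by $(r-1)d$, and $\Om$ is zero in negative degrees. Hence the image of $\ddd_2$ lies in degrees $\les d-2$, and $\ddd_r=0$ for $r\ges3$. Theorem~1 is proved.

\end{document}
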